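\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bthm}{Theorem}
\newtheorem{bcor}{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\O{\mathcal O}

\begin{document}

\title[On the Genc--Lopez obstruction]{On the Genc--Lopez obstruction to the existence of bundles with bounded regularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Genc and Lopez found a numerical condition that a smooth $n$-dimensional polarized variety $(X,H)$ must satisfy if it carries an $a$-regular bundle $\E$ with $\E^*(K_X+(n+1)H)$ $b$-regular. We give a short proof of their theorem. On a surface section, a twist of $\E$ is aCM for $(a+b+1)H$, and a telescoping sum reduces aCM bundles to semistable sheaves. The proof also lowers their constant $(2a+2b+1)^2$ to $(a+b+1)^2$.
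\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field of characteristic zero, and all vector bundles are non-zero. Ulrich and weakly Ulrich sheaves on a variety $X \subseteq \P^N$ were used by Eisenbud, Schreyer and Weyman \cite{esw} to write down the Chow form of $X$, and it was long unknown whether they always exist. For Ulrich bundles, a negative answer was given by Anghel \cite{a1} on surfaces and by Lopez \cite{lo} in higher dimension, through a use of Bogomolov's inequality that goes back to Beauville. Anghel \cite{a2} then showed that the same obstruction excludes all arithmetically Cohen--Macaulay (aCM) bundles.

To exclude weakly Ulrich bundles too, Genc and Lopez \cite[Thm.~1]{gl} established an obstruction that involves only the regularity of a bundle and of its dual. The purpose of this note is to give a simpler proof of it, in the following form.

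\begin{bthm}
\label{main1}
Let $H$ be a hyperplane divisor on a smooth irreducible variety $X \subseteq \P^N$ of dimension $n \ge 2$, and let $a,b \in \Z$. Assume that $X$ carries an $a$-regular vector bundle $\E$ for which $\E^*(K_X+(n+1)H)$ is $b$-regular. Then $a+b \ge 0$ and
$$H^n \ge \frac{1}{n-2+3(a+b+1)^2}\big(K_X^2-2c_2(X)\big)H^{n-2}.$$
\end{bthm}

The statement in \cite{gl} has $2a+2b+1$ in place of $a+b+1$. It follows from ours, since $1 \le a+b+1 \le 2a+2b+1$. The assumption on the characteristic, which is implicit in \cite{gl}, cannot be dropped (see Remark \ref{charp}).

The proof in \cite{gl} projects a surface section onto $\P^2$, estimates the maximal and minimal slopes of $\E$ through direct images, and inserts the estimates into Langer's version of Bogomolov's inequality for unstable sheaves. We need none of these steps. We observe instead that, on a surface section, $\E(a-1)$ is aCM with respect to $(a+b+1)H$. This leads to Anghel's inequality for aCM bundles \cite[Thm.~1.1]{a2}, which we do not assume: we prove it directly in Proposition \ref{acm}. The proof in \cite{a2} uses a projection to $\P^2$, Horrocks' theorem and a majorization inequality. The later ones of Anghel and Chindea also project, and then use Boij--S\"oderberg theory \cite{ac1} or a second Harder--Narasimhan filtration on the plane \cite{ac2}. Here the restriction sequence of one curve and a telescoping sum take the place of all this.

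Several ingredients have precedents. The concluding computation for a semistable sheaf is that of Beauville and Anghel \cite{a1, a2}, and it is applied to Harder--Narasimhan quotients in \cite{a2}. The idea of moving all the slopes into one short interval appears in Chen's work \cite{ch}, where it is carried out by elementary transformations on a threefold. An estimate like \eqref{curve}, on thickened lines in $\P^n$, is the starting point of \cite[Thm.~A]{ac1}. Passing to a multiple of the polarization is used, for other statements, in \cite{ac1, ac2}. Finally, the improved constant could also be deduced from \cite[Thm.~G]{ac1}, so our contribution is the short proof rather than the constant.

Taking $a=b=1$, we can replace $n+73$ by $n+25$ in \cite[Cor.~1]{gl}.

\begin{bcor}
\label{nonext}
With $X$ and $H$ as above, suppose that
$$(n+25)H^n < \big(K_X^2-2c_2(X)\big)H^{n-2}.$$
Then neither $X$ nor any of its successive smooth hyperplane sections of dimension at least $2$ carries a weakly Ulrich bundle.
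\end{bcor}

For $k \ge 3$, let $(Y_k,L_k)$ be the complex polarized surface of \cite[Thm.~1.2]{a1}, obtained from the Hirzebruch--Kummer cover of exponent $k$ of the Hesse arrangement. By that theorem, $L_k$ is very ample and
\begin{equation}
\label{hesse}
L_k^2=7k^9, \qquad K_{Y_k}^2-2c_2(Y_k)=3(3k^2-11)k^9.
\end{equation}
We recover the examples of \cite[Thm.~2]{gl}, with $k \ge 5$ instead of $k \ge 8$.

\begin{bthm}
\label{main2}
The pair $(Y_k,L_k)$ has no weakly Ulrich bundle when $k \ge 5$.

Fix $n \ge 3$, $s \ge 1$ and a smooth irreducible projective variety $Z$ of dimension $n-2$ with a very ample line bundle $H_Z$. Embed $X=Y_k \times Z$ by $H=L_k \boxtimes H_Z$ and let $X' \in |sH|$ be smooth. If $k \gg 0$, then there is no weakly Ulrich bundle on $X$, on $X'$, or on their successive smooth hyperplane sections of dimension at least $2$.
\end{bthm}

\section{Regularity, semistability and weakly Ulrich bundles}

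A vector bundle $\E$ on $X \subseteq \P^N$ is {\it $m$-regular} if $H^i(\E(m-i))=0$ for all $i>0$. For a torsion-free sheaf $\F$ of rank $r>0$ on a smooth projective surface with an ample divisor $D$, we write
$$\mu_D(\F)=\frac{c_1(\F)D}{r}, \qquad \Delta(\F)=2rc_2(\F)-(r-1)c_1(\F)^2.$$

\begin{remark}
\label{facts}
Apart from Bertini's theorem, Serre duality, Riemann--Roch (with Noether's formula) and the Hodge index theorem, the proof of Theorem \ref{main1} uses three classical facts.
\begin{itemize}
\item[(i)] If $\E$ is $m$-regular, then it is $(m+1)$-regular and $\E(m)$ is globally generated \cite[Thm.~1.8.5]{laz}. By the restriction sequence, $\E$ remains $m$-regular on a hyperplane section.
\item[(ii)] A bundle $\G$ on a smooth surface has a Harder--Narasimhan filtration $0=\G_0 \subset \ldots \subset \G_m=\G$, whose quotients $\G_i/\G_{i-1}$ are torsion-free and $\mu_D$-semistable, with decreasing slopes \cite[Thm.~1.6.7]{hl}.
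\item[(iii)] (Bogomolov) If $\F$ is torsion-free and $\mu_D$-semistable, then $\Delta(\F) \ge 0$ \cite[Thm.~3.4.1]{hl}.
\end{itemize}
\end{remark}

The next notion, from \cite[\S 2]{esw}, is needed only for the applications.

\begin{defi}
\label{def}
A vector bundle $\E$ on a smooth $n$-dimensional variety $X \subseteq \P^N$ is {\it weakly Ulrich} if $H^i(\E(-t))$ vanishes whenever $i>0$ and $t \le i-1$, and whenever $i<n$ and $t \ge i+2$.
\end{defi}

\section{aCM bundles on surfaces}

For base-point-free $D$, the following statement is \cite[Thm.~1.1]{a2}.

\begin{prop}
\label{acm}
Let $D$ be an effective ample divisor on a smooth irreducible projective surface $S$. If there is a vector bundle $\G$ on $S$ with $H^1(\G(tD))=0$ for all $t \in \Z$, then
$$D^2 \ge K_S^2-8\chi(\O_S).$$
\end{prop}

\begin{proof}
Let $0=\G_0 \subset \ldots \subset \G_m=\G$ be the Harder--Narasimhan filtration for $\mu_D$, with quotients $\F_i=\G_i/\G_{i-1}$. For $0 \le i \le m$ and $t \in \Z$ set
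$$f_i(t)=\chi(\G_i(tD))-h^0(\G(tD)).$$
Thus $f_0(t) \le 0$ and $f_m(t)=h^2(\G(tD)) \ge 0$.

{\it Each $f_i$ is non-increasing.} Indeed, $\G_i$ and $\G/\G_i$ are torsion-free, so a local equation of $D$ is a non-zero-divisor on both. Hence $0 \to \G_i(-D) \to \G_i \to {\G_i}_{|D} \to 0$ is exact and ${\G_i}_{|D} \to \G_{|D}$ is injective. Since $\chi \le h^0$ on the curve $D$ and $H^1(\G((t-1)D))=0$, we get
\begin{equation}
\label{curve}
\begin{aligned}
\chi(\G_i(tD))-\chi(\G_i((t-1)D)) &= \chi(\G_i(tD)_{|D}) \\
& \le h^0(\G(tD)_{|D}) = h^0(\G(tD))-h^0(\G((t-1)D)),
\end{aligned}
\end{equation}
that is, $f_i(t) \le f_i(t-1)$.

A twist by $D$ adds $D^2$ to the slope, so for $1 \le i \le m$ there is a unique integer $t_i$ with
\begin{equation}
\label{window}
-D^2 \le 2\mu_D(\F_i(t_iD))-K_SD < D^2.
\end{equation}
The slopes of the $\F_i$ decrease, hence $t_1 \le \ldots \le t_m$. Summing $\chi(\F_i(t_iD))=f_i(t_i)-f_{i-1}(t_i)$ over $i$, we find
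$$\sum_{i=1}^m \chi(\F_i(t_iD)) = f_m(t_m)-f_0(t_1)+\sum_{i=1}^{m-1}\big(f_i(t_i)-f_i(t_{i+1})\big) \ge 0.$$
Therefore one of the semistable sheaves $\F_i(t_iD)$, call it $\F$, has $\chi(\F) \ge 0$.

Let $r$ be the rank of $\F$ and let $\xi=\frac{2}{r}c_1(\F)-K_S$. By \eqref{window} we have $|\xi D| \le D^2$, so the Hodge index theorem gives $\xi^2 \le (\xi D)^2/D^2 \le D^2$. By Riemann--Roch and Bogomolov's inequality,
\[
0 \le \frac{8\chi(\F)}{r} = 8\chi(\O_S)-K_S^2+\xi^2-\frac{4\Delta(\F)}{r^2} \le 8\chi(\O_S)-K_S^2+D^2. \qedhere
\]
\end{proof}

\section{The obstruction for bundles with bounded regularities}

\begin{proof}[Proof of Theorem \ref{main1}]
Write $\E'=\E^*(K_X+(n+1)H)$ and $c=a+b+1$. The bundle $\E(a)$ is globally generated, so it has a non-zero section, whereas $h^0(\E(-b-1))=h^n(\E'(b-n))=0$. Hence $a>-b-1$, that is, $a+b \ge 0$ and $c \ge 1$.

Let $S$ be the smooth irreducible surface cut on $X$ by $n-2$ general hyperplanes. By Remark \ref{facts}(i), $\E_{|S}$ is $a$-regular and $\E'_{|S}=\E_{|S}^*(K_S+3H_{|S})$ is $b$-regular. By the same remark and Serre duality,
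$$h^1(\E_{|S}(j))=h^1(\E'_{|S}(-j-3))=0 \quad \hbox{if } j \ge a-1 \hbox{ or } j \le -b-2=a-1-c.$$
This covers every $j=a-1+tc$ with $t \in \Z$. So Proposition \ref{acm} applies to $\G=\E_{|S}(a-1)$ and $D \in |cH_{|S}|$, and together with Noether's formula it gives
$$3c^2H^n \ge 3\big(K_S^2-8\chi(\O_S)\big)=K_S^2-2c_2(S).$$
Finally, the class $c_1^2-2c_2=2\operatorname{ch}_2$ is additive in $0 \to T_S \to {T_X}_{|S} \to \O_S(1)^{\oplus (n-2)} \to 0$, whence
$$K_S^2-2c_2(S)=\big(K_X^2-2c_2(X)\big)H^{n-2}-(n-2)H^n.$$
The last two displays prove the theorem.
\end{proof}

\section{Proof of Corollary \ref{nonext} and Theorem \ref{main2}}

The deductions follow those in \cite{lo, gl}. For a smooth polarized variety of dimension $n \ge 2$ set
$$\rho(X,H)=\frac{\big(K_X^2-2c_2(X)\big)H^{n-2}}{H^n}-(n-2),$$
so that the inequality of Theorem \ref{main1} reads $\rho(X,H) \le 3(a+b+1)^2$. If $n \ge 3$ and $X' \in |sH|$ is smooth, the additivity of $\operatorname{ch}_2$ in the normal bundle sequence gives
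\begin{equation}
\label{hyp}
\rho(X',H_{|X'})=\rho(X,H)+1-s^2.
\end{equation}

\begin{proof}[Proof of Corollary \ref{nonext}]
Let $\E$ be weakly Ulrich. The case $t=i-1$ of Definition \ref{def} says that $\E$ is $1$-regular. By Serre duality, the case $t=i+2$ says that $\E^*(K_X+(n+1)H)$ is $1$-regular. Thus a pair carrying a weakly Ulrich bundle has $\rho \le 27$. The hypothesis means that $\rho(X,H)>27$, and by \eqref{hyp} with $s=1$ the hyperplane sections have the same value of $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By \eqref{hesse}, $\rho(Y_k,L_k)=\frac37(3k^2-11)$, which exceeds $27$ for $k \ge 5$. On the product we have $H^n=\binom n2 L_k^2\,H_Z^{n-2}$ and, again by additivity,
$$\big(K_X^2-2c_2(X)\big)H^{n-2}=\big(K_{Y_k}^2-2c_2(Y_k)\big)H_Z^{n-2}+\binom{n-2}{2}L_k^2\,\big(K_Z^2-2c_2(Z)\big)H_Z^{n-4},$$
where the last term is absent if $n=3$. Hence $\rho(X,H)-\rho(Y_k,L_k)/\binom n2$ does not depend on $k$. It follows that $\rho(X,H)$ tends to infinity with $k$, and so does $\rho(X',H_{|X'})$ by \eqref{hyp}. In each case we conclude by Corollary \ref{nonext}.
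\end{proof}

\begin{remark}
\label{charp}
In positive characteristic, Theorem \ref{main1} fails even with the constant of \cite{gl}. Indeed, Pine \cite{p} shows that in that setting every smooth polarized variety has a weakly Ulrich bundle, so the inequality of \cite{gl} would always give $\rho \le 75$. But a general reduction of $(Y_8,L_8)$ to positive characteristic is a smooth surface with a very ample polarization and $\rho=543/7>75$.
\end{remark}

\end{document}
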